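# Short-time existence for the modified $G_2$-anomaly flow by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karigiannis, Picard and Suan proved that the modified $G_2$-anomaly flow has a unique short-time solution for every $C<1$. We give a short proof of this theorem in full. The principal symbol is found from three evident families of eigenvectors and the count $7+12+1=20$. Once the reference volume form is treated as an unknown, the ordinary DeTurck trick finishes the proof. No $G_2$ index calculus and no Nash–Moser theorem are needed. An independent last section gives a short proof of their theorem on fixed points.

## 1. Introduction

Let $M$ be a closed oriented 7-manifold. All data are smooth. A $G_2$-structure $\varphi$ has a metric $g$, a volume form $\mathrm{vol}_\varphi$, a dual 4-form $\psi=\star\varphi$ and a torsion tensor $T$. We need only the trace of $T$, which is
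$$\operatorname{tr}T=\tfrac14\langle\star d\varphi,\varphi\rangle=\tfrac14\,(\varphi\wedge d\varphi)/\mathrm{vol}_\varphi .$$

**Theorem 1** ([KPS, Theorem 1.2]). *Let $\psi_0$ be a positive 4-form with $d(e^{-2f_0}\psi_0)=0$ for some function $f_0$. If $C<1$, then the flow*
$$\partial_t(e^{-2f}\psi)=d\big(e^{2f}d^*(e^{-2f}\psi)\big)+(C-2)\,d\big((\operatorname{tr}T)\varphi\big),\qquad e^{4f}=e^{4f_0}\frac{\mathrm{vol}_\varphi}{\mathrm{vol}_{\varphi_0}},\tag{1}$$
*has a unique short-time solution with $\psi(0)=\psi_0$. The form $e^{-2f}\psi$ stays closed, and its cohomology class is constant.*

The flow modifies one derived by Ashmore, Minasian and Proto [AMP].

### Previous proofs

The proof in [KPS, §5] linearises the torsion forms in index notation. It compares the result with the Hodge Laplacian using $G_2$ contraction identities, extracts a special gauge field, and estimates the remaining term. It then appeals to the Nash–Moser method of Bryant–Xu [BX] and Grigorian [Gr]. Since (1) is invariant only under volume-preserving diffeomorphisms, the gauge field must also be divergence-free.

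Independently, Garcia-Fernandez, Moreno, Payne and Streets [GMPS, Theorem 1.1] proved well-posedness for a larger family of flows, in which the dilaton has its own evolution equation. Their parameter is $C-\frac43$, and the range is the same. Their paper develops the flow through the calculus of the full torsion tensor and a formula for the Ricci tensor. Li, Li and Miao [LLM] reproved uniqueness for their flow in the case $C=0$, by energy estimates for curvature and torsion.

For the modified coflow without dilaton, Bedulli and Vezzoni [BV] shortened the analytic step by using Hamilton's theorem on flows with an integrability condition. That theorem rests on Nash–Moser, and they take the linearisation from [Gr]. Dwivedi and Pindiprolu [DP, §4.5] treat that flow by ordinary parabolic theory on all 4-forms.

### What is new

The new contribution is the proof, and in particular the following two steps.

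1. **A dimension count replaces the linearisation** (Lemma 2). We never compute the variation of the torsion tensor. We evaluate the gauge field only on infinitesimal diffeomorphisms.
2. **The gauge moves the reference volume form.** This restores full diffeomorphism invariance, so no divergence condition arises. The DeTurck field of the Ricci flow then works, and uniqueness follows as it does for the Ricci flow.

The other ingredients are known. The conformal change in Step 1 is used in [KPS, GMPS]. Extending a flow to non-closed forms appears in [BV, DP]. Steps 4 and 5 follow DeTurck [DT] and Hamilton [H2, §6]. We use no result about $G_2$-flows.

## 2. Standard facts

We identify vectors with covectors using the metric, and a dot denotes a first variation. In dimension 7 we have $\star\star=1$, and for a 4-form $\chi$,
$$d^*\chi=\star d\star\chi,\qquad \star(\xi\wedge\star\chi)=-\iota_\xi\chi.\tag{2}$$

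We use three facts of linear algebra; see [Br, §§2, 6.1] and [Hi].

**(A)** Positive 4-forms form an open subset of $\Lambda^4$. With the orientation fixed, $\varphi$ and $g$ are smooth pointwise functions of $\psi$, equivariant under orientation-preserving linear maps. In particular, multiplying $\psi$ by $\lambda^4$, with $\lambda>0$, multiplies $\varphi$ by $\lambda^3$, $\mathrm{vol}$ by $\lambda^7$, and $\star|_{\Lambda^4}$ by $\lambda^{-1}$.

**(B)** There is an orthogonal splitting $\Lambda^4=\mathbb R\psi\oplus(\Lambda^1\wedge\varphi)\oplus\Lambda^4_{27}$, with dimensions $35=1+7+27$. Moreover $|\psi|^2=7$, and $|\alpha\wedge\varphi|^2=4|\alpha|^2$ for 1-forms $\alpha$.

**(C)** We have $\dot\psi=J\star\dot\varphi$, where $J$ acts on the three summands by $\frac43$, $1$, $-1$.

The only analytic input is the classical theorem on strictly (Petrovskii) parabolic systems. See [Ei] or [Ta, Ch. 15]; it is recalled for vector bundles at the start of [H1, §5]. Symbols are formed by replacing $\partial_j$ with $\xi_j$ in the top-order part of the linearisation.

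**(P)** *Let $\partial_tu=E(t,u)$ be a smooth quasilinear second-order system for sections of an open subset of a vector bundle over a closed manifold. Suppose that for $\xi\ne0$ all eigenvalues of the symbol of $E$ have positive real part. Then every smooth initial value has a unique smooth short-time solution.*

## 3. Proof of Theorem 1

The right side of (1) is exact, which gives the last sentence of the theorem. It remains to prove existence and uniqueness.

### Step 1. A diffeomorphism-invariant form of the flow

Put $\mu_0=e^{-4f_0}\mathrm{vol}_{\varphi_0}$, $\rho=e^{f/2}$ and $\Psi=\rho^{-4}\psi$. By (A), the 3-form of $\Psi$ is $\Phi=\rho^{-3}\varphi$, and the definition of $f$ is equivalent to $\rho=\mathrm{vol}_\Phi/\mu_0$. So $\psi\mapsto\Psi$ is a bijection of positive 4-forms, with inverse $\psi=\rho^4\Psi$.

In the rest of this section, $g$, $\star$, $\nabla$ and $\langle\,,\rangle$ belong to $\Psi$. By (A) and (2),
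$$e^{2f}d^*_\varphi(e^{-2f}\psi)=\rho^3\star d(\rho^{-1}\Phi)=\rho^2\star d\Phi+\rho\,\iota_{\nabla\rho}\Psi .$$
Since $\Phi\wedge\Phi=0$, we have $\varphi\wedge d\varphi=\rho^6\,\Phi\wedge d\Phi$. Hence $(\operatorname{tr}T)\varphi=\frac14\rho^2\langle\star d\Phi,\Phi\rangle\Phi$.

For any positive 4-form $\Psi$ and any positive volume form $\mu$, define
$$\rho=\frac{\mathrm{vol}_\Phi}{\mu},\qquad Q=\star d\Phi+\frac{C-2}{4}\langle\star d\Phi,\Phi\rangle\Phi,\qquad P(\Psi,\mu)=d\big(\rho^2Q+\rho\,\iota_{\nabla\rho}\Psi\big).$$
Then (1) is equivalent to
$$\partial_t\Psi=P(\Psi,\mu),\qquad \partial_t\mu=0,\tag{3}$$
with initial value $(\Psi_0,\mu_0)$, where $\Psi_0=e^{-2f_0}\psi_0$ is closed. As an operator on pairs, $P$ commutes with all orientation-preserving diffeomorphisms.

### Step 2. The symbol

Fix a metric $\bar g$, and let $V^k=g^{ij}(\Gamma^k_{ij}-\bar\Gamma^k_{ij})$ be the usual DeTurck field of $g$. Fix a point and a $g$-unit covector $\xi$, and set
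$$K=\xi\wedge\Lambda^3=\{\chi\in\Lambda^4:\xi\wedge\chi=0\}.$$
Then $\dim K=\binom63=20$, and $\xi\wedge\iota_\xi\chi=\chi$ for $\chi\in K$.

**Lemma 2.** *The symbol of $\Psi\mapsto d(Q+\iota_V\Psi)$ takes values in $K$. Its restriction to $K$ has only the eigenvalues $1$ and $1-C$.*

*Proof.* Let $\dot\Phi$ and $\dot g$ be the variations induced by $\dot\Psi=\chi$. The symbol is $S+D$, where
$$S\chi=\xi\wedge\Big(\beta+\frac{C-2}{4}\langle\beta,\Phi\rangle\Phi\Big),\qquad \beta=\star(\xi\wedge\dot\Phi),$$
$$D\chi=\xi\wedge\iota_w\Psi,\qquad w=\dot g(\xi,\cdot)-\tfrac12(\operatorname{tr}\dot g)\,\xi .$$
Both maps take values in $K$. We evaluate $S$ on three subspaces of $K$.

(a) Let $G$ consist of the forms $\chi=\xi\wedge\iota_v\Psi$, where $v$ is a vector. Such a $\chi$ is the variation of $\Psi$ under pullback by the linear maps $u\mapsto u+s\,\xi(u)v$. By equivariance,
$$\dot\Phi=\xi\wedge\iota_v\Phi,\qquad \dot g=\xi\otimes v+v\otimes\xi .$$
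So $\beta=0$ and $w=v$. Thus $S=0$ and $D=\mathrm{id}$ on $G$. Since $\chi$ determines $w=v$, we have $\dim G=7$.

(b) Let $N=K\cap\Lambda^4_{27}$, so that $\dim N\ge20+27-35=12$. For $\chi\in N$, (C) gives $\dot\Phi=-\star\chi$. Hence $\beta=\iota_\xi\chi$ by (2), and $\langle\beta,\Phi\rangle=\langle\chi,\xi\wedge\Phi\rangle=0$ by (B). Thus $S\chi=\chi$.

(c) Let $L$ be the line spanned by $\chi=\xi\wedge\Phi$. Now (C) gives $\dot\Phi=\star\chi$. Hence $\beta=-\iota_\xi\chi$ and $\langle\beta,\Phi\rangle=-|\xi\wedge\Phi|^2=-4$. Thus $S\chi=-\chi-(C-2)\chi=(1-C)\chi$.

The spaces $G,N,L$ do not depend on $C$, and for $C=2$ they belong to the distinct eigenvalues $0,1,-1$. So their sum is direct. Since $7+12+1=20$, it is all of $K$.

Finally, $S+D$ is the identity on $G$. As $D$ takes values in $G$, the map induced by $S+D$ on $K/G\cong N\oplus L$ is that of $S$. Its eigenvalues are $1$ and $1-C$. ∎

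### Step 3. A strictly parabolic system

Let $W=\rho^2V-\rho\nabla\rho$, so that $P+d\iota_W\Psi=d\big(\rho^2(Q+\iota_V\Psi)\big)$. Let $\bar\delta$ be the codifferential of $\bar g$. Without assuming that $\Psi$ is closed, consider the quasilinear system
$$\partial_t\Psi=d\big(\rho^2(Q+\iota_V\Psi)\big)-\bar\delta d\Psi,\qquad \partial_t\mu=d\iota_W\mu .\tag{4}$$
The first equation contains no second derivatives of $\mu$. So the symbol is block triangular, and we need only its diagonal blocks.

* The $\Psi$-block is $\rho^2(S+D)$ plus the symbol of $-\bar\delta d$. The latter sends $\chi$ to the $\bar g$-contraction of $\xi$ with $\xi\wedge\chi$. It vanishes on $K$ and equals $|\xi|_{\bar g}^2\,\chi$ modulo $K$. By Lemma 2, the block preserves $K$. Its eigenvalues are $\rho^2$ and $(1-C)\rho^2$ on $K$, and $|\xi|^2_{\bar g}$ on $\Lambda^4/K$.
* For the $\mu$-block, fix $\Psi$ and let $\dot\mu=m\mu$. Then $\dot\rho=-\rho m$, so $\dot W=\rho^2\nabla m$ to top order. This block is therefore multiplication by $\rho^2$.

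Since $C<1$, all eigenvalues are positive. By (P), system (4) has a unique short-time solution $(\hat\Psi,\hat\mu)$ starting at $(\Psi_0,\mu_0)$.

This solution is closed. Indeed $\partial_t\,d\hat\Psi=-d\bar\delta\,d\hat\Psi$, so in $L^2(\bar g)$,
$$\tfrac{d}{dt}\|d\hat\Psi\|^2=-2\|\bar\delta d\hat\Psi\|^2\le0,$$
and $d\Psi_0=0$.

### Step 4. Existence

Let $(\hat\Psi,\hat\mu)$ be any family of pairs with $d\hat\Psi=0$, and write $\hat W=W(\hat\Psi,\hat\mu)$. Define diffeomorphisms $F_t$ by the ODE
$$\partial_tF=-\hat W\circ F,\qquad F_0=\mathrm{id},\tag{5}$$
and put $(\Psi,\mu)=F^*(\hat\Psi,\hat\mu)$. Cartan's formula and the invariance of $P$ give
$$\partial_t\Psi-P(\Psi,\mu)=F^*\big(\partial_t\hat\Psi-d\iota_{\hat W}\hat\Psi-P(\hat\Psi,\hat\mu)\big),\qquad \partial_t\mu=F^*\big(\partial_t\hat\mu-d\iota_{\hat W}\hat\mu\big).$$
So $(\Psi,\mu)$ solves (3) if and only if $(\hat\Psi,\hat\mu)$ solves (4). Applying this to the solution from Step 3 proves existence.

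### Step 5. Uniqueness

Let $(\Psi,\mu)$ be any solution of (3) starting at $(\Psi_0,\mu_0)$. Then $\Psi$ is closed. Let $\Delta_{g,\bar g}$ denote the harmonic map Laplacian, and solve
$$\partial_tF=\rho^2\Delta_{g,\bar g}F+\rho\,dF(\nabla\rho),\qquad F_0=\mathrm{id}.\tag{6}$$
If we write $F(x)=\exp^{\bar g}_xY(x)$, this is a quasilinear system for a vector field $Y$, with symbol $\rho^2|\xi|^2\,\mathrm{id}$. By (P) it has a short-time solution, and $F_t$ is a diffeomorphism for small $t$.

Put $(\hat\Psi,\hat\mu)=(F^{-1})^*(\Psi,\mu)$. Then $F$ is an isometry from $g$ to $\hat g$, and $\rho=\hat\rho\circ F$. Hence
$$\Delta_{g,\bar g}F=(\Delta_{\hat g,\bar g}\,\mathrm{id})\circ F=-\hat V\circ F,\qquad dF(\nabla\rho)=(\hat\nabla\hat\rho)\circ F .$$
So (6) is exactly (5). By Step 4, $(\hat\Psi,\hat\mu)$ solves (4), so it is the solution from Step 3. The ODE (5) then determines $F$, and hence $\Psi=F^*\hat\Psi$, for small $t$.

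The argument can be restarted at any time. So for two solutions, the set of $t$ such that they agree on $[0,t]$ is open and closed in their common interval of existence. This proves Theorem 1. ∎

**Remark.** Setting $\rho\equiv1$ and omitting $\mu$ gives the same short proof for Grigorian's modified coflow [Gr]. Lemma 2 also explains the threshold, since $1-C$ is an exact eigenvalue of $S$. We make no claim about existence for $C\ge1$.

## 4. Fixed points

This section is not needed for Theorem 1. It proves the other theorem stated in the introduction of [KPS]. We return to the metric of $\varphi$ and take $M$ connected.

The torsion forms are defined by
$$d\varphi=\tau_0\psi+3\tau_1\wedge\varphi+\star\tau_3,\qquad d\psi=4\tau_1\wedge\psi+\star\tau_2,$$
with $\tau_2\in\Omega^2_{14}$ and $\tau_3\in\Omega^3_{27}$. Thus $\operatorname{tr}T=\frac74\tau_0$. Put
$$H=-e^{2f}d^*(e^{-2f}\psi)-(C-2)(\operatorname{tr}T)\varphi .$$
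A fixed point of (1) satisfies $d(e^{-2f}\psi)=0$ and $dH=0$.

**Theorem 3** ([KPS, Theorem 1.4]). *At a fixed point the following hold.*

1. *If $C\neq1$, then $\tau_0=k\exp\big(-\frac{3C-4}{2(C-1)}f\big)$ for a constant $k$.*
2. *If $C=\frac43$, then $\tau_0$ is constant and $(g,H,f)$ is a generalized Ricci soliton:*
$$\mathrm{Ric}+2\nabla^2f-\tfrac14H^2=0,\qquad dH=0,\qquad d^*(e^{-2f}H)=0,$$
*where $H^2_{ij}=H_{ipq}H_{jpq}$.*
3. *If $C=\frac{10}7$, then $f$ is constant and $\varphi$ is nearly parallel or torsion-free.*
4. *If $C>\frac{10}7$, then $f$ is constant and $\varphi$ is torsion-free.*

The proof in [KPS] computes every component of $dH$. Part 2 is also known from [IS]. We use instead the superpotential of [OLMS] and the idea of writing an action as a combination of squares [CCDL].

Put $\nu=e^{-2f}\mathrm{vol}$. Besides (A)–(C), we use three standard formulas.

* The volume form varies by $\frac13\dot\varphi\wedge\psi$ [Br, §6.1].
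* The scalar curvature is [Br, (4.28)]
$$R=12\,d^*\tau_1+\tfrac{21}8\tau_0^2+30|\tau_1|^2-\tfrac12|\tau_2|^2-\tfrac12|\tau_3|^2 .\tag{7}$$
* With $\nu$ and $H$ held fixed, $\mathcal S=\int(R+4|df|^2-\frac12|H|^2)\,\nu$ varies by
$$\dot{\mathcal S}=-\int\big\langle\dot g,\ \mathrm{Ric}+2\nabla^2f-\tfrac14H^2\big\rangle\,\nu .\tag{8}$$
This is Perelman's formula [Pe, §1.1] with potential $2f$, together with $(|H|^2)^{\cdot}=-\frac12\langle\dot g,H^2\rangle$.

*Proof.* The condition $d(e^{-2f}\psi)=0$ means $\tau_1=\frac12df$ and $\tau_2=0$. With $a=\frac14(7C-10)$, we get
$$e^{2f}d(e^{-2f}\varphi)=\tau_0\psi-\tfrac12df\wedge\varphi+\star\tau_3,\qquad -\star H=a\tau_0\psi-\tfrac12df\wedge\varphi+\star\tau_3 .\tag{9}$$

**Part 1.** Regard $\varphi$, $f$ and a closed 3-form $H$ as independent variables. Write $H=h\varphi+\star(\alpha\wedge\varphi)+H_{27}$ according to (B), and define
$$\mathcal W=\int e^{-2f}(\varphi\wedge d\varphi-2H\wedge\psi)=7\int(\tau_0-2h)\,\nu .$$
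We vary $\mathcal W$ at the fixed point, where $h=-a\tau_0$.

An exact variation of $H$ contributes nothing, because $e^{-2f}\psi$ is closed. A variation of $f$ contributes $-14(1+2a)\int\tau_0\dot f\,\nu$. By Stokes' theorem, (C) and (9), a variation of $\varphi$ contributes
$$2\int e^{-2f}\dot\varphi\wedge\big(d\varphi-df\wedge\varphi-J\star H\big)=2\big(1+\tfrac43a\big)\int\tau_0\,e^{-2f}\dot\varphi\wedge\psi .$$
Since $e^{-2f}\dot\varphi\wedge\psi=3(\dot\nu+2\dot f\nu)$, the total is
$$\dot{\mathcal W}=7\int\tau_0\big(2(C-1)\,\dot\nu-(3C-4)\,\dot f\,\nu\big).\tag{10}$$

Now pull back $(\varphi,f,H)$ by the flow of an arbitrary vector field $X$. This leaves $\mathcal W$ unchanged, and $\dot H=d\iota_XH$ is exact. Putting $\dot\nu=d\iota_X\nu$ and $\dot f=df(X)$ in (10) and integrating by parts gives
$$2(C-1)\,d\tau_0+(3C-4)\,\tau_0\,df=0 .$$
This proves part 1.

**Parts 3 and 4.** By Stokes' theorem, (9) and (B),
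$$0=-\int H\wedge d(e^{-2f}\varphi)=\int\big(7a\tau_0^2+|df|^2+|\tau_3|^2\big)\,\nu .$$
If $a\ge0$, then $df=0$ and $\tau_3=0$. So $d\psi=0$ and $d\varphi=\tau_0\psi$, with $\tau_0$ constant by part 1. If $a>0$, then also $\tau_0=0$.

**Part 2.** Here $a=-\frac16$, and $\tau_0$ is constant by part 1. By (9),
$$e^{-2f}\star H=\tfrac76\tau_0e^{-2f}\psi-d(e^{-2f}\varphi).$$
This form is closed, so $d^*(e^{-2f}H)=0$.

For arbitrary $\varphi$, $f$ and closed $H$, Stokes' theorem gives
$$0=\int H\wedge d(e^{-2f}\varphi)=\int\big(7h\tau_0+4\langle\alpha,3\tau_1-2df\rangle+\langle H_{27},\tau_3\rangle\big)\,\nu .$$
Subtract this from $\mathcal S$ and insert (7). Using $|H|^2=7h^2+4|\alpha|^2+|H_{27}|^2$ and $\int(d^*\tau_1)\,\nu=-2\int\langle\tau_1,df\rangle\,\nu$, we obtain
$$\begin{aligned}\mathcal S=\int\Big(&\tfrac{49}{16}(\tau_0-2h)^2-\tfrac7{16}(\tau_0-6h)^2+12\,|2\tau_1-df|^2\\&-2\,|\alpha+3\tau_1-2df|^2-\tfrac12|\tau_2|^2-\tfrac12|\tau_3+H_{27}|^2\Big)\,\nu .\end{aligned}$$
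At the fixed point, (9) gives $h=\frac16\tau_0$, $\alpha=\tau_1=\frac12df$ and $H_{27}=-\tau_3$. So every square except the first vanishes, and $\tau_0-2h$ is constant.

Vary $\varphi$ arbitrarily, keep $H$ fixed, and vary $f$ so that $\nu$ stays fixed. Only the first square contributes, so $\dot{\mathcal S}$ is a constant multiple of $\dot{\mathcal W}$. By (10), $\dot{\mathcal W}=0$, since $\dot\nu=0$ and $3C=4$. By the equivariance in (A), every symmetric tensor occurs as $\dot g$. Hence (8) gives $\mathrm{Ric}+2\nabla^2f-\frac14H^2=0$. ∎
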